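\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ch}{\mathrm{Ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The twisted Connes--Hochschild--Kostant--Rosenberg theorem]
{A short proof of the twisted Connes--Hochschild--Kostant--Rosenberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathai and Stevenson computed the Hochschild and cyclic homologies of the algebra of smooth sections of a bundle of trace class operators over a compact manifold. The answers are the differential forms and, in the periodic case, twisted de Rham cohomology. We give a short direct proof. Localizing only the coefficient bimodule reduces the computation to one contracting homotopy and Hadamard's lemma. No double complex, spectral sequence or Morita invariance theorem is used, and Connes' theorem on smooth functions is recovered rather than assumed.
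\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Con} proved that the continuous Hochschild homology of $C^\infty(X)$, for a compact manifold $X$, consists of the differential forms on $X$, and that its periodic cyclic homology is de Rham cohomology. This is the smooth counterpart of the theorem of Hochschild, Kostant and Rosenberg \cite{HKR}. Pflaum \cite{Pfl} treated non-compact manifolds, and Teleman \cite{Tel} gave a proof by localization near the diagonal. On the algebraic side, Corti\~nas and Weibel \cite{CW} showed that an Azumaya algebra has the same Hochschild homology as its centre.

Mathai and Stevenson \cite{MS} extended Connes' theorem to stable continuous trace algebras. Let $P\to X$ be a smooth principal bundle for the projective unitary group $PU$ of a separable Hilbert space, with Dixmier--Douady class $\delta(P)\in H^3(X;\Z)$. Let $\A=C^\infty(X,\cL^1(P))$ be the Fr\'echet algebra of smooth sections of the associated bundle of trace class operators. For a closed $3$-form $c$, write $H^\bullet(X;c)$ for the $\Z/2$-graded cohomology of $(\Omega^\bullet(X),d-c)$. Our purpose is to give a simpler proof of their main result.

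\begin{theorem}[Mathai--Stevenson]\label{main}
Let $X$ be compact, and let $c$ be a closed $3$-form such that $\frac1{2\pi i}c$ represents $\delta(P)$ in real cohomology. Then
\[
HH_\bullet(\A)\cong\Omega^\bullet(X),\qquad HP_\bullet(\A)\cong H^\bullet(X;c).
\]
\end{theorem}

As in \cite{MS}, we prove the stronger statement that an explicit map $\Ch$ is a quasi-isomorphism of Hochschild, cyclic and periodic complexes (Theorem~\ref{thm:qi}). Tu and Xu \cite{TX} have since computed periodic cyclic homology for twisted convolution algebras of orbifolds, and Benameur and Gorokhovsky \cite{BG} have applied the map $\Ch$ to index theory.

The proof in \cite{MS} restricts every tensor factor of a chain to the members of a good cover, and compares spectral sequences of \v{C}ech double complexes. It relies on a tensor product theorem for Banach bundles, a homotopy formula for changes of connection, Morita invariance for $\cL^1$, and the theorem of Connes and Pflaum. We use none of these. We restrict only the \emph{first} tensor factor, so that patching is the identity $z=\sum\phi_\alpha z$ for a partition of unity. Over a coordinate cube $U$, the Hochschild complex with coefficients in functions on $U\times U$ is computed by an explicit homotopy. We then pass from $U\times U$ to its diagonal, one coordinate at a time. This produces representatives for all homology classes, and $\Ch$ can be evaluated on them for any connection. The only analysis we quote is the description of three standard tensor products.

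The ingredients have earlier sources. The map $\Ch$ is that of \cite{MS}, where it is modelled on work of Gorokhovsky \cite{Gor} and where it is remarked that Quillen's formalism applies. We verify that it is a chain map by Quillen's Bianchi identity argument \cite{Qui}; see also \cite{Rod}. The homotopy in Lemma~\ref{lem:homotopy} combines the projectivity of $C^\infty(U)$ over $C^\infty(X)$, due to Ogneva \cite{Ogn}, with the rank one splitting of the product of $\cL^1$, which \cite{MS} credits to Baehr. The descent to the diagonal is a form of the Koszul resolution used in \cite{Con}. Our contribution is the way these are assembled in \S3.2 and \S5.2.

The paper is arranged as follows. Section 2 fixes notation. Section 3 recalls cyclic homology and gives the contracting homotopy. Section 4 constructs a form representing the Dixmier--Douady class. Section 5 defines $\Ch$, carries out the local computation and proves the theorem. The applications in \cite{MS} to other Schatten ideals and to the Chern character are not revisited.

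\section{Preliminaries on Topological Algebras}

Let $X$ be a compact smooth manifold of dimension $n$, and let $H\ne0$ be a separable Hilbert space. Write $\B$ and $\cL^1$ for the bounded and the trace class operators on $H$. The group $PU$ has the norm topology and acts on both by conjugation, giving bundles $\B(P)$ and $\cL^1(P)$. The topology of $\A$ is that of locally uniform convergence of all derivatives in trace norm.

For $\xi\in H$ and $\eta\in H^*$, let $\xi\eta$ be the operator $v\mapsto\eta(v)\xi$. Fix a unit vector $e$ with dual functional $e^*$, and put $p=ee^*$.

All modules are Fr\'echet modules, and $\otimes$ is the completed projective tensor product. For $U$ open in $\R^n$ and $E$ a Fr\'echet space, we have \cite[Part III]{Tre}
\[
C^\infty(U)\otimes E=C^\infty(U,E),\quad
C^\infty(U)\otimes C^\infty(U)=C^\infty(U\times U),\quad
H\otimes H^*=\cL^1 .
\]

A \emph{cube} in $X$ is the subset $U=(-1,1)^n$ of a chart $V\cong\R^n$ over which a trivialization of $P$ has been chosen. A cube gives two $\A$-bimodules,
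\[
\A_U=C^\infty(U,\cL^1),\qquad M_0=C^\infty(U\times U,\cL^1).
\]
The actions on $\A_U$ are pointwise, and those on $M_0$ are $(ama')(x,y)=a(x)m(x,y)a'(y)$. If $E'$ denotes the right module $C^\infty(U,H^*)$, the identities above give
\begin{equation}\label{eq:tensor}
\A_U=H\otimes E',\qquad M_0=C^\infty(U,H)\otimes E' .
\end{equation}

\section{Cyclic Homology}

\subsection{Definitions}

The Hochschild complex of $\A$ with coefficients in a bimodule $M$ is $C_k(M)=M\otimes\A^{\otimes k}$. Writing elementary tensors as tuples, its differential is
\[
b(a_0,\dots,a_k)=\sum_{i=0}^{k-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_k)+(-1)^k(a_ka_0,a_1,\dots,a_{k-1}).
\]
Let $\tilde\A$ be the unitization of $\A$. Put $CC_0=\A$ and $CC_k=\tilde\A\otimes\A^{\otimes k}$ for $k\ge1$, with the same formula for $b$. Connes' operator $B$ vanishes on $(1,a_1,\dots,a_k)$, and for $a_0\in\A$ it is
\[
B(a_0,\dots,a_k)=\sum_{i=0}^k(-1)^{ik}(1,a_i,\dots,a_k,a_0,\dots,a_{i-1}).
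\]
Let $u$ have degree $-2$, and let $((u))$ denote formal Laurent series, formed in each total degree. Then $HH_\bullet(\A)$, $HC_\bullet(\A)$ and $HP_\bullet(\A)$ are the homologies of
\[
(CC,b),\qquad \bigl(CC((u))/uCC[[u]],\,b+uB\bigr),\qquad \bigl(CC((u)),\,b+uB\bigr).
\]

Choose a finite cover of $X$ by cubes $U_\alpha$, and a partition of unity $\phi_\alpha\in C_c^\infty(U_\alpha)$. Restriction $\A\to\A_{U_\alpha}$ and multiplication $\phi_\alpha\colon\A_{U_\alpha}\to\A$ are bimodule maps. Applied to the first tensor factor, they give chain maps with
\begin{equation}\label{eq:patch}
z=\sum_\alpha\phi_\alpha\,(z|_{U_\alpha})\qquad\text{for } z\in C(\A).
\end{equation}
Hence \emph{a cycle which bounds over every cube is a boundary}. The same holds for the bimodules $\A^\circ$ and $\A_U^\circ$, obtained from $\A$ and $\A_U$ by replacing the left action with zero.

\subsection{A Contracting Homotopy}

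\begin{lemma}\label{lem:homotopy}
Let $U$ be a cube.
\begin{enumerate}
\item The complex $C(\A_U^\circ)$ is acyclic.
\item The complex $C(M_0)$ is exact in positive degrees, and each $0$-chain is homologous to $fp$ for some $f\in C^\infty(U\times U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tensor}, both bimodules have the form $N\otimes E'$ for a left module $N$. In (1) we take $N=H$ with the zero action, and in (2) we take $N=C^\infty(U,H)$.

Choose a family $\psi_\nu\in C_c^\infty(U)$, locally finite in $U$, with $\sum\psi_\nu^2=1$. Define
\[
s\colon E'\to E'\otimes\A,\qquad s(\eta)=\sum_\nu \psi_\nu e^*\otimes\psi_\nu e\eta ,
\]
where the section $\psi_\nu e\eta$ is extended by zero to $X$. Each continuous seminorm on $E'$ vanishes on all but finitely many $\psi_\nu e^*$, so the series converges and $s$ is continuous. The map $s$ is right $\A$-linear. It is a section of the action $E'\otimes\A\to E'$, because $e^*(e)=1$.

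Define $h\colon C_k(N\otimes E')\to C_{k+1}(N\otimes E')$ by applying $s$ to the factor $E'$. The first term of $bh$ is the identity, since $s$ is a section. For $k\geq1$ the other terms add up to $-hb$, since $s$ is right linear and $h$ does not affect $N$. Thus $bh+hb=1$ in positive degrees. In degree zero $bh=1-\theta$, where
\[
\theta(\xi\otimes\eta)=\sum_\nu(\psi_\nu e\eta)\cdot\xi\otimes\psi_\nu e^* .
\]
In case (1), $\theta=0$. In case (2), $\theta(\xi\otimes\eta)$ is a scalar function times $ee^*$, so $\theta$ takes values in the closed subspace $C^\infty(U\times U)p$.
\end{proof}

\begin{lemma}\label{lem:unit}
The inclusion $C(\A)\to CC$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient is $\A^{\otimes k}$ in degree $k\ge1$. It is the complex $C(\A^\circ)$, shifted by one and with differential $-b$. This is acyclic by Lemma~\ref{lem:homotopy}(1) and \eqref{eq:patch}.
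\end{proof}

\section{Twisted Cohomology}

\subsection{The Dixmier--Douady Class}

\begin{definition}
A triple $(\nabla,F,c)$ is \emph{admissible} if $\nabla$ is a connection on $\B(P)$ which is locally $d+[A,\cdot\,]$ for a $\B$-valued $1$-form $A$, and if $F\in\Omega^2(X,\B(P))$ and the closed scalar $3$-form $c$ satisfy
\[
\nabla^2=[F,\cdot\,],\qquad \nabla F=-c .
\]
\end{definition}

Such a $\nabla$ is a graded derivation. It preserves the ideal $\Omega^\bullet(X,\cL^1(P))$, on which $\tr$ is a graded trace with $d\tr=\tr\nabla$. The triples $(\nabla,\sigma(\Omega),c)$ of \cite[\S5.1]{MS} are admissible. For completeness we construct a triple by the usual \v{C}ech method \cite{Bry}.

Take a finite good cover with a partition of unity $\rho_l$. Lift the transition functions of $P$ to smooth unitary functions $g_{ij}$, so that $g_{ij}g_{jk}=\epsilon_{ijk}g_{ik}$. By definition, $\delta(P)$ is the class of the \v{C}ech coboundary of $\frac1{2\pi i}\log\epsilon_{ijk}$. Put
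\[
D_i=\sum_l\rho_l\,g_{il}\circ d\circ g_{il}^{-1},\qquad
\alpha_{ij}=\sum_l\rho_l\,d\log\epsilon_{ijl},\qquad
\beta_i=\sum_l\rho_l\,d\alpha_{il}.
\]
Then $D_i=g_{ij}D_jg_{ij}^{-1}+\alpha_{ij}$, and the cocycle identity for $\epsilon$ gives
\begin{equation}\label{eq:zigzag}
\alpha_{jk}-\alpha_{ik}+\alpha_{ij}=d\log\epsilon_{ijk},\qquad \beta_i-\beta_j=d\alpha_{ij}.
\end{equation}
Therefore $\nabla=[D_i,\cdot\,]$, $F=D_i^2-\beta_i$ and $c=d\beta_i$ are globally defined, and they form an admissible triple. The relations \eqref{eq:zigzag} identify $[c]$ with $\pm2\pi i\,\delta(P)$ under the de Rham isomorphism, the sign depending on conventions. Replacing $F$ by $F-\beta$, for a scalar $2$-form $\beta$, replaces $c$ by $c+d\beta$. So every representative of this class occurs in an admissible triple.

\subsection{The Twisted de Rham Complex}

Give $\Omega^\bullet(X)((u))$ the differential $ud-u^2c$, which has degree $-1$. Setting $u=1$ identifies its homology in degree $k$ with the even or odd part of $H^\bullet(X;c)$, according to the parity of $k$. The substitution $u\mapsto-u$ turns $ud-u^2c$ into $-(ud+u^2c)$. Thus $H^\bullet(X;c)\cong H^\bullet(X;-c)$, and the sign in \S4.1 does not matter.

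\section{Periodic Cyclic Homology and Twisted Cohomology}

Fix any admissible triple $(\nabla,F,c)$.

\subsection{A Chain Map}

By a \emph{$k$-cochain} we mean a continuous $k$-linear map $\varphi\colon\A^k\to\Omega^\bullet(X,\B(P))[u]$. Cochains are multiplied by the rule
\[
(\varphi\psi)(a_1,\dots,a_{k+l})=\varphi(a_1,\dots,a_k)\,\psi(a_{k+1},\dots,a_{k+l}).
\]
The connection $\nabla$ acts on their values. The Hochschild coboundary is
\begin{multline*}
(b^*\varphi)(a_1,\dots,a_{k+1})=a_1\varphi(a_2,\dots,a_{k+1})+\sum_{i=1}^k(-1)^i\varphi(\dots,a_ia_{i+1},\dots)\\
+(-1)^{k+1}\varphi(a_1,\dots,a_k)a_{k+1}.
\end{multline*}
Let $K=K_0+K_1$, where $K_0=-uF$ is a $0$-cochain and $K_1(a)=\nabla a$. The values of $K^m$ have form degree at least $m$, so $e^K=\sum K^m/m!$ is a finite sum.

\begin{definition}
The map $\Ch\colon CC((u))\to\Omega^\bullet(X)((u))$ is the $\C((u))$-linear extension of
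\[
\Ch(a_0,\dots,a_k)=\tr\bigl(a_0\,e^K(a_1,\dots,a_k)\bigr).
\]
\end{definition}

Note that $K^m(a_1,\dots,a_k)$ is the sum of all words of length $m$ obtained by inserting letters $-uF$ into $\nabla a_1\cdots\nabla a_k$. It follows that $\Ch$ has degree zero, involves no negative powers of $u$, and has constant term
\begin{equation}\label{eq:ch0}
\Ch_0(a_0,\dots,a_k)=\frac1{k!}\tr(a_0\nabla a_1\cdots\nabla a_k).
\end{equation}
Since $\int_{\Delta^k}\prod_i (s_i^{r_i}/r_i!)\,ds=1/(k+\sum r_i)!$, the map $\Ch$ agrees with the simplex integral of \cite{MS}.

\begin{proposition}\label{prop:chain}
We have $\Ch\circ(b+uB)=(ud-u^2c)\circ\Ch$.
\end{proposition}

\begin{proof}
Put $\partial=u\nabla-b^*$. We have
\[
b^*K_1=0,\qquad (b^*K_0)(a)=u[F,a]=(u\nabla K_1)(a),\qquad u\nabla K_0=u^2c .
\]
Hence $\partial K=u^2c$. If a $k$-cochain $\varphi$ takes values in forms of the same parity as $k$, then
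\[
\partial(\varphi\psi)=(\partial\varphi)\psi+(-1)^k\varphi\,\partial\psi,\qquad c\varphi=(-1)^k\varphi c .
\]
This applies to $K_0$ and $K_1$. By induction $\partial K^m=mu^2cK^{m-1}$, and so
\begin{equation}\label{eq:bianchi}
u\nabla e^K=b^*e^K+u^2c\,e^K .
\end{equation}

Let $z=(a_0,\dots,a_k)$. We claim that
\begin{equation}\label{eq:bB}
\Ch(bz)=\tr\bigl(a_0\,(b^*e^K)(a_1,\dots,a_k)\bigr),\quad
\Ch(Bz)=\tr\bigl(\nabla a_0\,e^K(a_1,\dots,a_k)\bigr).
\end{equation}
The first identity is the trace property. Both sides of the second vanish when $a_0=1$, so let $a_0\in\A$. The words in $K^{m+1}(a_i,\dots,a_k,a_0,\dots,a_{i-1})$, for $0\le i\le k$, are exactly the $m+1$ cyclic rotations of each word in $\nabla a_0\,K^m(a_1,\dots,a_k)$. Undoing a rotation inside the trace gives the sign $(-1)^{i(k+1-i)}=(-1)^{ik}$, which cancels the sign in $B$. As $(m+1)/(m+1)!=1/m!$, the claim follows.

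Finally, $d\tr=\tr\nabla$ together with \eqref{eq:bianchi} and \eqref{eq:bB} gives
\[
ud\,\Ch(z)=u\,\Ch(Bz)+\Ch(bz)+u^2c\,\Ch(z).\qedhere
\]
\end{proof}

\subsection{The Computation on a Cube}

Let $U\subset V$ be a cube. Formula \eqref{eq:ch0} defines a map $\Ch_0\colon C_k(\A_U)\to\Omega^k(U)$. It vanishes on boundaries because $b^*(K_1^k)=0$.

\begin{proposition}\label{prop:local}
The map $\Ch_0\colon H_k(C(\A_U))\to\Omega^k(U)$ is bijective.
\end{proposition}

\begin{proof}
For $0\le j\le n$ put
\[
Z_j=\{(x,y)\in U\times U: x_i=y_i\text{ for } i\le j\},\qquad M_j=C^\infty(Z_j,\cL^1),
\]
with $\A$ acting on the left at $x$ and on the right at $y$. Thus $M_0$ is as before and $M_n=\A_U$.

Extend each coordinate $x_i$ from $U$ to a function $\tau_i\in C_c^\infty(V)$. The elements $t_i=\tau_ip$ of $\A$ commute with one another. For $f\in C^\infty(Z_j)$ and $I=(i_1,\dots,i_k)$, define
\[
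[f;I]=\sum_{\pi\in S_k}\sgn(\pi)\,(fp,t_{i_{\pi(1)}},\dots,t_{i_{\pi(k)}})\in C_k(M_j).
\]
In $b[f;I]$ the inner terms cancel in pairs. The two outer terms leave the Koszul differential (compare \cite[\S1.3]{Lod}):
\begin{equation}\label{eq:koszul}
b[f;I]=\sum_{r=1}^k(-1)^{r-1}\,[(y_{i_r}-x_{i_r})f;\,i_1,\dots,\widehat{i_r},\dots,i_k].
\end{equation}
Call a chain in $C(M_j)$ \emph{standard} if it is a finite sum of chains $[f;I]$ in which every entry of $I$ is at most $j$. Standard chains are cycles, by \eqref{eq:koszul}.

\smallskip
\emph{Step 1: every cycle in $C(M_j)$ is homologous to a standard chain.}
For $j=0$ this is Lemma~\ref{lem:homotopy}(2). Let $j\geq1$, put $q=y_j-x_j$, and consider the sequence of bimodules
\[
0\longrightarrow M_{j-1}\xrightarrow{\ q\ }M_{j-1}\xrightarrow{\ \text{restriction}\ }M_j\longrightarrow0 .
\]
Displaying only the variable $y_j$, Hadamard's formula reads
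\[
m(y_j)=m(x_j)+q\int_0^1\frac{\partial m}{\partial y_j}(x_j+\lambda q)\,d\lambda .
\]
It shows that the sequence is exact, with a continuous linear splitting. The sequence therefore stays exact after tensoring with $\A^{\otimes k}$.

Lift a cycle $z\in C(M_j)$ to a chain $\tilde z\in C(M_{j-1})$. Then $b\tilde z=qw$ for some $w$, and $w$ is a cycle because $q$ is injective. By induction we may write $w=\sum_I[f_I;I]+bv$, where all entries of each $I$ are less than $j$. On $Z_{j-1}$, formula \eqref{eq:koszul} gives $b[f_I;j,I]=q[f_I;I]$. Hence
\[
\tilde z-qv-\sum_I[f_I;j,I]
\]
is a cycle in $C(M_{j-1})$. By induction again, it is homologous to a standard chain. Restricting to $Z_j$, where $q=0$, we find that $z$ is homologous to a standard chain.

\smallskip
\emph{Step 2: in $C(M_n)$ we have $\Ch_0[f;I]=f\,dx_I$, where $dx_I=dx_{i_1}\cdots dx_{i_k}$.}
Substitute $\nabla t_i=p\,dx_i+x_i\nabla p$ in \eqref{eq:ch0} and expand. A term with $\nabla p$ in two or more positions is symmetric in the indices at those positions, so these terms cancel in the alternating sum. A term with $\nabla p$ in exactly one position is a multiple of $\tr(p\nabla p)=\tr(p[A,p])=0$. The remaining terms add up to $\tr(p)f\,dx_I=f\,dx_I$.

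\smallskip
By Step 1 and antisymmetry, every class in $H_k(C(\A_U))$ is represented by a sum $\sum[f_I;I]$ over increasing sequences $I$. By Step 2, this sum is sent to $\sum f_I\,dx_I$. Every $k$-form arises in this way, and the form is zero only if all the $f_I$ are zero.
\end{proof}

\subsection{Proof of the Main Result}

\begin{theorem}\label{thm:qi}
For every admissible triple, the following maps are quasi-isomorphisms:
\begin{enumerate}
\item $\Ch_0\colon(CC,b)\to(\Omega^\bullet(X),0)$;
\item $\Ch\colon CC((u))/uCC[[u]]\to\Omega^\bullet(X)((u))/u\Omega^\bullet(X)[[u]]$;
\item $\Ch\colon CC((u))\to\Omega^\bullet(X)((u))$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the differentials are $b+uB$ and $ud-u^2c$.
\end{theorem}

\begin{proof}
For (1), Lemma~\ref{lem:unit} allows us to replace $CC$ by $C(\A)$. The map $\Ch_0$ commutes with restriction and with multiplication by $\phi_\alpha$. If $z$ is a cycle with $\Ch_0z=0$, then $z$ bounds over every cube by Proposition~\ref{prop:local}, so it is a boundary by \eqref{eq:patch}. Given a form $\omega$, the same proposition provides cycles $z_\alpha\in C(\A_{U_\alpha})$ with $\Ch_0z_\alpha=\omega|_{U_\alpha}$. Then $\sum\phi_\alpha z_\alpha$ is a cycle with image $\omega$.

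Parts (2) and (3) follow by a standard argument (compare \cite{GJ}). Let $(\Gamma,\Delta_0)$ be the mapping cone of $\Ch_0$, which is acyclic by (1). The mapping cone of the map in (3) is $\Gamma((u))$, with a differential of the form $\Delta=\Delta_0+u\Delta_1+\cdots$. If $z=\sum_{j\ge r}z_ju^j$ is a cycle, then $\Delta_0z_r=0$, so $z_r=\Delta_0v_r$ for some $v_r$. Now $z-\Delta(v_ru^r)$ is a cycle involving only powers of $u$ greater than $r$. Repeating this gives $z=\Delta\sum_{j\ge r}v_ju^j$, which proves (3). For (2) we argue in the same way modulo $u\Gamma[[u]]$, where the process ends after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \S4.1, either $c$ or $-c$ belongs to an admissible triple. Apply parts (1) and (3) of Theorem~\ref{thm:qi}, and identify the homology of the twisted complex as in \S4.2.
\end{proof}

\begin{remark}
The dimension of $H$ played no role. The case $H=\C$ is Connes' theorem, and finite-dimensional $H$ gives its analogue for bundles of matrix algebras.
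\end{remark}

\end{document}
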